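\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}

\def\ZZ{\mathbb{Z}}
\def\BB{\mathbb{B}}
\def\QQ{\mathcal{Q}}
\def\PP{\mathcal{P}}
\def\B{\mathbf{B}}
\def\fS{\mathfrak{S}}
\def\sym{\operatorname{\mathsf{Sym}}}
\def\Qsym{\operatorname{\mathsf{QSym}}}
\def\Nsym{\operatorname{\mathsf{NSym}}}
\def\sh{\operatorname{shape}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[A first-row proof for the immaculate basis]{A first-row proof for the
immaculate and Hall-Littlewood bases of the non-commutative symmetric functions}
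\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berg, Bergeron, Saliola, Serrano and
Zabrocki that lifts the Schur and Hall-Littlewood bases to the non-commutative
symmetric functions. We show that the adjoint of their creation operator deletes
the first row of an immaculate tableau. This identifies the basis and its dual at
once, for all values of the parameter $q$. The Pieri and Jacobi-Trudi rules are then
read off as coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction - One row at a time}

The symmetric functions form a quotient of the algebra $\Nsym$ of non-commutative
symmetric functions \cite{GKLLRT} and a subalgebra of its dual, the algebra $\Qsym$
of quasi-symmetric functions \cite{Ges}. Berg, Bergeron, Saliola, Serrano and
Zabrocki \cite{BBSSZ} used creation operators to carry the Schur and Hall-Littlewood
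bases into this setting. They obtained the \emph{immaculate functions} $\fS_\alpha$
and a $q$-analogue $\QQ'_\alpha$.

The aim of this paper is a simpler proof of their main theorem. That theorem is
spread over several statements in \cite{BBSSZ}, and we prove each of the following
from the definitions. The $\QQ'_\alpha$ form a basis, and the dual basis consists of
the generating functions of immaculate tableaux (Theorem~\ref{thm:dual}). They obey a
right-Pieri rule (Theorem~\ref{thm:Pieri}). They interpolate between the immaculate
and complete homogeneous bases and project onto the Hall-Littlewood functions
(Theorem~\ref{thm:lift}). At $q=0$ they are Jacobi-Trudi determinants that project
onto Schur functions (Theorem~\ref{thm:immaculate}), and their duals are fundamental
positive (Theorem~\ref{thm:F}).

The argument rests on one observation. Once the first row of an immaculate tableau
is known to begin with the smallest letter, it places no further condition on the
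rows below. The rest of that row therefore contributes a free factor to the generating
function, and this factor is the reciprocal of the series that defines the creation
operator. The two cancel, so the adjoint of the operator deletes the first row
(Lemma~\ref{lem:row}). Deleting all the rows in turn shows that the two families are
dual bases.

The proof in \cite{BBSSZ} runs in the opposite direction. It uses the coproduct to
commute a creation operator past right multiplication, proves the Pieri rule by
induction, and iterates that rule to reach the tableaux and the basis property.
For general $q$ this is done a second time, with another commutation relation and a
double induction. A calculus of generating series is developed separately for the
Jacobi-Trudi rule. Here a single adjoint formula serves for all of these results, and
no commutation relation is needed.

Other proofs are known at $q=0$. Grinberg \cite{Gr2} derives the Pieri rule from an
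identity for row-determinants. Allen, Celano and Mason \cite{ACM} use sign-reversing
involutions to show that the tableau and Jacobi-Trudi matrices are mutually inverse.
For general $q$, the shortest alternative that we know is to adapt the
raising operator computation of Tamvakis \cite[\S2.2]{Tam}, whose first step does not
need commutativity. That gives the Pieri rule quickly when a raising operator formula
is taken as the definition. To get from the creation operators to the tableaux,
however, one must prove that formula, deduce the Pieri rule, dispose of the indices
that are not compositions, and iterate. Lemma~\ref{lem:row} replaces this chain:
our proof of Theorem~\ref{thm:dual} uses no closed formula and no Pieri rule, and
every index in it is a composition.

\subsection{Acknowledgments}
The bases, the tableaux and the theorems reproved here are those of \cite{BBSSZ}.
The closest precedent for Lemma~\ref{lem:row} is due to Grinberg \cite{Gr1}, who
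splits off the first row of a dual immaculate function with a dendriform product,
taking the tableau formula of \cite{BBSSZ} as known; see also \cite{NTT}. At $q=0$,
the cancellation that we use also underlies the identity
$H_m=\sum_i \BB_{m+i}F_i^\perp$, noted in \cite[Remark~3.6]{BBSSZ} in connection
with left multiplication. Lemma~\ref{lem:adjoint} is the quasi-symmetric form of the
usual description of a vertex operator \cite{Jing, Mac}.
Proposition~\ref{prop:CT} at $q=0$ is dual to a generating series in \cite{BBSSZ}, and
the Vandermonde and standardization steps in Section~\ref{sec:zero} are the standard
ones, also used there.

\section{Background}

\subsection{Compositions}
We write $\alpha\models n$ when $\alpha=(\alpha_1,\dots,\alpha_k)$ is a tuple of
positive integers with sum $|\alpha|=n$, and call it a \emph{composition} of length
$\ell(\alpha)=k$. For a non-empty tuple, $\bar\alpha=(\alpha_2,\dots,\alpha_k)$. The
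diagram of $\alpha$ has $\alpha_i$ left-justified cells in row $i$, with row $1$ on top.

For compositions $\alpha$ and $\beta$, the notation $\alpha\subset_s\beta$ means that
the diagram of $\beta$ is obtained by adding $s$ cells to that of $\alpha$, creating
at most one new row at the bottom. In this case $n(\alpha,\beta)$ is the number of
$i\le\ell(\alpha)$ with $\alpha_i<\beta_i$.

\subsection{Non-commutative and quasi-symmetric functions}
All coefficients lie in $\ZZ[q]$, so $q$ may be specialized freely. The algebra $\Nsym$
is free on generators $H_1,H_2,\dots$, with $\deg H_i=i$. Put $H_0=1$, $H_i=0$ for
$i<0$, and $H_\gamma=H_{\gamma_1}\cdots H_{\gamma_k}$ for $\gamma\in\ZZ^k$.

An \emph{alphabet} is a totally ordered set of commuting variables; the default is
$X=(x_1<x_2<\cdots)$. The algebra $\Qsym$ has the basis
$M_\beta=\sum_{i_1<\dots<i_k}x_{i_1}^{\beta_1}\cdots x_{i_k}^{\beta_k}$, indexed by
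compositions, and its elements can be evaluated on any alphabet. For $\gamma\models n$,
the fundamental function $F_\gamma$ is the sum of $x_{i_1}\cdots x_{i_n}$ over all
$i_1\le\dots\le i_n$ such that $i_r<i_{r+1}$ whenever $r<n$ is a partial sum of $\gamma$.
In particular, $F_{1^i}=e_i$ and $F_j=h_j$ are the elementary and complete symmetric
functions.

The two algebras are paired by $\langle H_\alpha,M_\beta\rangle=\delta_{\alpha,\beta}$
for compositions $\alpha,\beta$. The ribbon basis $\{R_\gamma\}$ of $\Nsym$ is dual to
$\{F_\gamma\}$. For $K\in\Qsym$, the operator $K^\perp$ on $\Nsym$ is defined by
$\langle K^\perp f,G\rangle=\langle f,KG\rangle$.

\subsection{The pairing as extraction of coefficients}
Let $(z,X)$ and $(X,z)$ be the alphabets obtained by adding a smallest, respectively
largest, letter $z$. For a composition $\beta$ of length $k\ge1$,
\[
M_\beta(z,X)=M_\beta+z^{\beta_1}M_{\bar\beta},\qquad
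M_\beta(X,z)=M_\beta+z^{\beta_k}M_{\beta_1,\dots,\beta_{k-1}}.
\]
Write $[z^m]$ for the coefficient of $z^m$. Checking on $f=H_\alpha$ and $G=M_\beta$,
we find for all $f\in\Nsym$, $G\in\Qsym$ and $m\in\ZZ$ that
\begin{equation}\label{eq:leftright}
\langle H_mf,G\rangle=\langle f,[z^m]\,G(z,X)\rangle,\qquad
\langle fH_m,G\rangle=\langle f,[z^m]\,G(X,z)\rangle.
\end{equation}
Repeating the first identity gives, with $x^\gamma=x_1^{\gamma_1}\cdots x_k^{\gamma_k}$,
\begin{equation}\label{eq:coeff}
\langle H_\gamma,G\rangle=[x^\gamma]\,G(x_1,\dots,x_k)\qquad(\gamma\in\ZZ^k).
\end{equation}

\subsection{Schur and Hall-Littlewood functions}
The forgetful map $\chi:\Nsym\to\sym$ is the algebra morphism with $\chi(H_i)=h_i$.
For $\alpha\in\ZZ^k$, let $s_\alpha=\det[h_{\alpha_i+j-i}]_{1\le i,j\le k}$; when
$\alpha$ is a partition this is the Schur function. Taking adjoints for the Hall scalar
product on $\sym$, let
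\[
\widetilde\B_m=\sum_{i,j\ge0}(-1)^iq^j\,h_{m+i+j}\,e_i^\perp h_j^\perp,\qquad
Q'_\alpha=\widetilde\B_{\alpha_1}\cdots\widetilde\B_{\alpha_k}(1).
\]
By a theorem of Jing (\cite{Jing}; see \cite[pp.~237--238]{Mac}), the $Q'_\lambda$
indexed by partitions are the modified Hall-Littlewood functions, that is, the basis
Hall-dual to the $P_\lambda(X;q)$. As in \cite{BBSSZ}, this serves only to recognize
the image of the new basis under $\chi$.

\section{The Hall-Littlewood basis for $\Nsym$}

\subsection{Creation operators and their adjoints}

\begin{Definition}[\cite{BBSSZ}]
For $m\in\ZZ$ and $\alpha\in\ZZ^k$, let
\begin{align*}
\BB_m&=\sum_{i\ge0}(-1)^iH_{m+i}F_{1^i}^\perp, &
\fS_\alpha&=\BB_{\alpha_1}\cdots\BB_{\alpha_k}(1),\\
\widetilde\BB_m&=\sum_{j\ge0}q^j\,\BB_{m+j}F_j^\perp, &
\QQ'_\alpha&=\widetilde\BB_{\alpha_1}\cdots\widetilde\BB_{\alpha_k}(1).
\end{align*}
\end{Definition}

Both operators raise degree by $m$, and they agree at $q=0$. We collect the symmetric
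functions that occur in them into the series
\[
\Phi(z)=\prod_{x\in X}\frac{1-x/z}{1-qx/z}=\sum_{r\ge0}\phi_r\,z^{-r},
\qquad \phi_r=\sum_{i+j=r}(-1)^iq^je_ih_j,
\]
so that $\widetilde\BB_m=\sum_{r\ge0}H_{m+r}\,\phi_r^\perp$.

\begin{Lemma}\label{lem:adjoint}
For $m\in\ZZ$, $f\in\Nsym$ and $G\in\Qsym$,
\[
\langle\widetilde\BB_mf,G\rangle=\langle f,\,[z^m]\,\Phi(z)\,G(z,X)\rangle.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:leftright}, the left side is
$\sum_r\langle f,\phi_r\,[z^{m+r}]G(z,X)\rangle$, which is the right side.
\end{proof}

\subsection{Deleting the first row of a tableau}

\begin{Definition}[\cite{BBSSZ}]
An \emph{immaculate tableau} $T$ of shape $\beta$ is a filling of the diagram of $\beta$
with letters of an alphabet, weakly increasing along each row and strictly increasing
down the first column. Let $x^T$ be the product of its entries. It has \emph{content}
$\gamma$ if $x^T=x^\gamma$. Let $n(T)$ be the sum, over the rows, of the number of
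distinct letters in the row minus one. We set
\[
\PP_\beta=\sum_{\sh(T)=\beta}(1-q)^{n(T)}x^T.
\]
\end{Definition}

Only the relative order of the letters matters, so $\PP_\beta$ is quasi-symmetric.
Note that we \emph{define} $\PP_\beta$ by this sum; nothing is assumed about its relation
to the $\QQ'_\alpha$.

\begin{Lemma}\label{lem:row}
For a non-empty composition $\beta$ and $m\ge1$,
\[
[z^m]\,\Phi(z)\,\PP_\beta(z,X)=\delta_{m,\beta_1}\PP_{\bar\beta}.
\]
\end{Lemma}

\begin{proof}
Let $w$ range over the weakly increasing words in $X$, with length $|w|$, product of
letters $x^w$, and $d(w)$ distinct letters. Then
\[
\frac1{\Phi(z)}=\prod_{x\in X}\Bigl(1+(1-q)\sum_{r\ge1}(x/z)^r\Bigr)
=\sum_w(1-q)^{d(w)}x^wz^{-|w|}.
\]
A tableau $T$ of shape $\beta$ on $(z,X)$ in which $z$ occurs consists of a first row
$z\cdots z\,w$, for any such word with $|w|<\beta_1$, above any immaculate tableau $T'$ of
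shape $\bar\beta$ on $X$. Moreover $n(T)=d(w)+n(T')$. Hence the difference
\[
\PP_\beta(z,X)-\frac{z^{\beta_1}\PP_{\bar\beta}}{\Phi(z)}
\]
contains no positive power of $z$. Neither does $\Phi(z)$, so neither does their product
$\Phi(z)\PP_\beta(z,X)-z^{\beta_1}\PP_{\bar\beta}$.
\end{proof}

\begin{Example}
Take $\beta=(2,1)$. Then $\PP_{21}(z,X)=e_1z^2+(1-q)e_1^2z+\PP_{21}$ and
$\Phi(z)=1-(1-q)e_1z^{-1}+\cdots$. In the product, the coefficient of $z^2$ is
$e_1=\PP_1$ and the coefficient of $z$ is $0$.
\end{Example}

\begin{Theorem}\label{thm:dual}
The families $\{\QQ'_\alpha\}$ and $\{\PP_\alpha\}$, indexed by compositions, are dual
bases of $\Nsym$ and $\Qsym$ over $\ZZ[q]$. For every composition $\gamma$,
\begin{equation}\label{eq:H}
H_\gamma=\sum_T(1-q)^{n(T)}\QQ'_{\sh(T)},
\end{equation}
where $T$ ranges over the immaculate tableaux of content $\gamma$.
\end{Theorem}

\begin{proof}
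For $\alpha,\beta\models n\ge1$, Lemmas \ref{lem:adjoint} and \ref{lem:row} give
\[
\langle\QQ'_\alpha,\PP_\beta\rangle
=\delta_{\alpha_1,\beta_1}\langle\QQ'_{\bar\alpha},\PP_{\bar\beta}\rangle.
\]
Since $\langle1,1\rangle=1$, induction gives
$\langle\QQ'_\alpha,\PP_\beta\rangle=\delta_{\alpha,\beta}$. In each degree, the square
matrices that express the $\QQ'_\alpha$ in the $H_\gamma$ and the $\PP_\beta$ in the
$M_\gamma$ are thus inverse transposes of each other, so both families are bases. The
coefficient of $\QQ'_\beta$ in $H_\gamma$ is
$\langle H_\gamma,\PP_\beta\rangle=[x^\gamma]\PP_\beta$, which is \eqref{eq:H}.
\end{proof}

\begin{Remark}
The expansion \eqref{eq:H} is unitriangular. Indeed, the letters $x_1,\dots,x_i$ lie in
the first $i$ rows of a tableau, so its shape $\beta$ and content $\gamma$ satisfy
$\beta_1+\dots+\beta_i\ge\gamma_1+\dots+\gamma_i$ for all $i$. In particular
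$\beta\ge\gamma$ lexicographically. If $\beta=\gamma$, then row $i$ is filled with $x_i$
for every $i$, and $n(T)=0$.
\end{Remark}

\subsection{The right-Pieri rule}

\begin{Theorem}\label{thm:Pieri}
For a composition $\alpha$ and $s\ge0$,
\[
\QQ'_\alpha H_s=\sum_{\alpha\subset_s\beta}(1-q)^{n(\alpha,\beta)}\QQ'_\beta.
\]
\end{Theorem}

\begin{proof}
In a tableau of shape $\beta$ on $(X,z)$, the letter $z$ occurs at the ends of rows, and
only the last row can consist of $z$ alone. So a tableau with $s$ copies of $z$ amounts to
an arbitrary tableau on $X$ of some shape $\gamma\subset_s\beta$, and adding the copies of
$z$ raises $n(T)$ by $n(\gamma,\beta)$. By \eqref{eq:leftright}, the coefficient of
$\QQ'_\beta$ in $\QQ'_\alpha H_s$ is therefore
\[
\langle\QQ'_\alpha H_s,\PP_\beta\rangle
=\langle\QQ'_\alpha,[z^s]\PP_\beta(X,z)\rangle
=\sum_{\gamma\subset_s\beta}(1-q)^{n(\gamma,\beta)}\delta_{\alpha,\gamma}.\qedhere
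\]
\end{proof}

\begin{Example}
We have $\QQ'_{12}H_1=\QQ'_{121}+(1-q)\QQ'_{13}+(1-q)\QQ'_{22}$.
\end{Example}

\begin{Remark}
The form of $\Phi$ plays no role above. For any series
$\psi(u)=1+\psi_1u+\psi_2u^2+\cdots$, one may take $\Phi(z)=\prod_x\psi(x/z)^{-1}$ and
give a tableau a factor $\psi_r$ for each letter that occurs exactly $r$ times in a row
and does not begin it. The same proofs yield dual bases, with Pieri coefficients
$\prod_{i\le\ell(\alpha)}\psi_{\beta_i-\alpha_i}$.
\end{Remark}

\subsection{Specialization and projection}
From here on, integer tuples are allowed as indices. The product below is read as a
power series in $q$ whose coefficients are Laurent polynomials.

\begin{Proposition}\label{prop:CT}
For $\alpha\in\ZZ^k$ and $G\in\Qsym$,
\[
\langle\QQ'_\alpha,G\rangle
=[x^\alpha]\;G(x_1,\dots,x_k)\prod_{1\le i<j\le k}\frac{1-x_j/x_i}{1-qx_j/x_i}.
\]
\end{Proposition}

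\begin{proof}
For $k=0$, both sides are the constant term of $G$. For $k\ge1$, Lemma~\ref{lem:adjoint}
gives $\langle\QQ'_\alpha,G\rangle
=\langle\QQ'_{\bar\alpha},[z^{\alpha_1}]\Phi(z)G(z,X)\rangle$. Apply the formula for
$\bar\alpha$ in the variables $x_2,\dots,x_k$, and rename $z$ as $x_1$. The series
$\Phi(z)$ supplies the factors with $i=1$.
\end{proof}

\begin{Theorem}\label{thm:lift}
Let $\alpha\in\ZZ^k$. Then $\QQ'_\alpha$ equals $\fS_\alpha$ at $q=0$ and $H_\alpha$ at
$q=1$, and $\chi(\QQ'_\alpha)=Q'_\alpha$. In particular, the elements indexed by
partitions are lifts of the modified Hall-Littlewood functions.
\end{Theorem}

\begin{proof}
At $q=0$ we have $\widetilde\BB_m=\BB_m$. At $q=1$ we have $\Phi=1$, so
$\widetilde\BB_m$ is left multiplication by $H_m$. For symmetric $g$, the Hall product
$\langle h_\gamma,g\rangle$ is $[x^\gamma]g$, so \eqref{eq:coeff} gives
$\langle f,g\rangle=\langle\chi(f),g\rangle$ for all $f\in\Nsym$. Hence
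$\chi g^\perp=g^\perp\chi$, and therefore $\chi\widetilde\BB_m=\widetilde\B_m\chi$.
\end{proof}

\section{The immaculate basis for $\Nsym$}\label{sec:zero}

We now set $q=0$, and write $\fS^*_\beta=\sum_{\sh(T)=\beta}x^T$ for the resulting value
of $\PP_\beta$.

\subsection{The Pieri and Jacobi-Trudi rules}
Let $K_{\beta,\gamma}$ count the immaculate tableaux of shape $\beta$ and content $\gamma$.

\begin{Theorem}\label{thm:immaculate}
The $\fS_\alpha$ indexed by compositions form a basis of $\Nsym$, with dual basis
$\{\fS^*_\alpha\}$. For compositions $\alpha,\beta,\gamma$ and $s\ge0$,
\[
\fS_\alpha H_s=\sum_{\alpha\subset_s\beta}\fS_\beta,\qquad
H_\gamma=\sum_\beta K_{\beta,\gamma}\fS_\beta,\qquad
\fS^*_\beta=\sum_\gamma K_{\beta,\gamma}M_\gamma.
\]
For every $\alpha\in\ZZ^k$,
\[
\fS_\alpha=\sum_{\sigma\in S_k}(-1)^\sigma
H_{\alpha_1+\sigma_1-1}\cdots H_{\alpha_k+\sigma_k-k}
\qquad\text{and}\qquad\chi(\fS_\alpha)=s_\alpha.
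\]
\end{Theorem}

\begin{proof}
The statements about compositions are Theorems \ref{thm:dual} and \ref{thm:Pieri} at $q=0$.
The product in Proposition~\ref{prop:CT} becomes the Vandermonde product
\[
\prod_{i<j}(1-x_j/x_i)=\sum_{\sigma\in S_k}(-1)^\sigma
x_1^{1-\sigma_1}\cdots x_k^{k-\sigma_k}.
\]
By \eqref{eq:coeff}, the two sides of the formula for $\fS_\alpha$ then have the same
pairing with every $G$. Applying $\chi$ to that formula gives the determinant $s_\alpha$.
\end{proof}

\subsection{The dual immaculate basis}
From now on we identify the letter $x_i$ with $i$. A tableau is \emph{standard} if it
contains each of $1,\dots,n$ once, and $r$ is a \emph{descent} if $r+1$ is in a lower row
than $r$. For $\gamma\models n$, let $L_{\beta,\gamma}$ count the standard immaculate
tableaux of shape $\beta$ whose descents are the partial sums of $\gamma$ less than $n$.

\begin{Theorem}\label{thm:F}
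For compositions $\beta$ and $\gamma$,
\[
\fS^*_\beta=\sum_\gamma L_{\beta,\gamma}F_\gamma,\qquad
R_\gamma=\sum_\beta L_{\beta,\gamma}\fS_\beta.
\]
\end{Theorem}

\begin{proof}
Number the cells of an immaculate tableau in increasing order of their entries, taking
equal entries from the bottom row upward and from left to right within a row. This
produces a standard immaculate tableau $S$ and a list of entries $i_1\le\dots\le i_n$,
with $i_r<i_{r+1}$ at each descent $r$ of $S$.

Conversely, given $S$ and such a list, replace each $r$ by $i_r$. The rows weakly increase.
If $a$ is above $b$ in the first column of $S$, then some $r$ with $a\le r<b$ is a descent,
so $i_a<i_b$. If $i_r=i_{r+1}$, then $r+1$ is in a higher row than $r$ or to its right in
the same row, so the numbering returns $S$. This bijection proves the first formula, and
the second is its dual.
\end{proof}

The expansion of a Schur function in this basis also comes from
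Proposition~\ref{prop:CT}.

\begin{Corollary}
For a partition $\lambda$ of length $k$,
\[
s_\lambda=\sum_\sigma(-1)^\sigma\,
\fS^*_{\lambda_{\sigma_1}+1-\sigma_1,\dots,\lambda_{\sigma_k}+k-\sigma_k},
\]
summed over those $\sigma\in S_k$ for which the index is a composition.
\end{Corollary}

\begin{proof}
If $\ell(\alpha)=p$, the coefficient $\langle\fS_\alpha,s_\lambda\rangle$ of $\fS^*_\alpha$
is that of $x^\alpha$ in $s_\lambda(x_1,\dots,x_p)\prod_{i<j\le p}(1-x_j/x_i)$. This product
is zero for $p<k$. For $p\ge k$, pad $\lambda$ with zeros. The bialternant formula
\cite[I.(3.1)]{Mac} says that the product equals
$\sum_{\sigma\in S_p}(-1)^\sigma\prod_ix_i^{\lambda_{\sigma_i}+i-\sigma_i}$. If $p>k$, the
variable $x_i$ with $\sigma_i=p$ has exponent $i-p\le0$, so no composition occurs.
\end{proof}

\section*{Appendix: Matrices for $n=3$}

Order the compositions as $111,12,21,3$ and put $t=1-q$. The rows of the first matrix
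expand the $H_\gamma$ by \eqref{eq:H}, and its columns expand the $\PP_\beta$ in the
monomial basis. The rows of the second expand the $\QQ'_\alpha$ by
Proposition~\ref{prop:CT}. They are inverse to each other, as Theorem~\ref{thm:dual} asserts.
\[
\begin{pmatrix}
1&t&2t&t^2\\
0&1&t&t\\
0&0&1&t\\
0&0&0&1
\end{pmatrix},
\qquad
\begin{pmatrix}
1&-t&t^2-2t&2t^2-t^3\\
0&1&-t&t^2-t\\
0&0&1&-t\\
0&0&0&1
\end{pmatrix}.
\]

\end{document}
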